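\documentclass[pre,aps,onecolumn,notitlepage]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Inverse energy flux and the failure of $k^{-2}$ scaling in weak rotating turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the energy fluxes carried by the scaling spectra of a rapidly rotating incompressible fluid, using the kinetic equation for inertial waves. The Kolmogorov--Zakharov spectrum $k_\perp^{-5/2}k_\parallel^{-1/2}$ is generally taken to describe a direct cascade. We prove that its flux is {\em inverse}, both across and along the rotation axis, and points towards the plane of two-dimensional modes. We also prove that no other local stationary power law has the same total degree. Finally, without any anisotropic approximation, we show that no nonhelical $k^{-2}$ spectrum with power-law behaviour near that plane is stationary. The proofs use explicit inequalities and no numerical integration.
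\end{abstract}
\maketitle

\section{Introduction}

A turbulent steady state is characterised by its spectrum and by the flux that maintains it. In isotropic three-dimensional turbulence, a constant flux of energy to small scales accompanies the $k^{-5/3}$ spectrum~\cite{k41}. Rotation at a rate $\Omega$ about $\hat z$ introduces inertial waves, of frequency $\pm2\Omega k_z/k$, and slows the transfer. If the flux is still constant and forward, phenomenology gives $E(k)\sim k^{-2}$~\cite{zhou}.

For rapid rotation this picture can be tested on the kinetic equation of weak turbulence. Galtier~\cite{galtier} found that for $k_\perp\gg k_\parallel=|k_z|$ it has the stationary Kolmogorov--Zakharov (KZ) solution
\begin{equation}
E(k_\perp,k_\parallel)={\cal C}\,k_\perp^{-5/2}k_\parallel^{-1/2}.\label{kz}
\end{equation}
Experiments and simulations have reported compatible exponents~\cite{monsalve,lereun,yokoyama}. Basu and Bhattacharjee~\cite{bb} recovered (\ref{kz}) from a scaling theory with a constant energy flux. They proposed $k_\perp^{-1}k_\parallel^{-2}$ for $k_\perp\ll k_\parallel$, inferred an overall $k^{-2}$ law, and left two-dimensionalisation undecided.

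Two later studies come closest to ours. David and Galtier~\cite{dg} proved that (\ref{kz}) is local, meaning that its collision integral converges. They reported that both components of its flux are positive, with a Kolmogorov constant $0.749$. Aharony Shapira and Shavit~\cite{as} proposed the spectral density $k^{-4}|\cos\theta|^{-1/2}$ at all angles $\theta$ to the axis, under an approximation for the triad geometry. They showed that triads of a single helicity send energy upscale, but concluded that the net cascade is direct.

There are also indications of a different behaviour. Waleffe's instability assumption predicts a drift of energy towards the slow plane $k_z=0$~\cite{waleffe}. A numerical study of the decaying kinetic problem found a spectrum steeper than $k^{-2}$~\cite{bellet}. Short waves that conserve their helicity are known to feed a large-scale two-dimensional flow~\cite{gome}.

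Here we determine the fluxes from the kinetic equation itself, for nonhelical axisymmetric spectra. We prove three results.

(i) The fluxes of the spectrum (\ref{kz}) are
\begin{equation}
\Pi_\perp=\frac{{\cal C}^2J_\perp}{32\Omega k_\parallel},\qquad
\Pi_\parallel=\frac{{\cal C}^2J_\parallel}{32\Omega k_\perp},\qquad
J_\perp<-1,\quad J_\parallel<J_\perp-6 .\label{main}
\end{equation}
Both are negative. Energy moves to smaller $k_\perp$ and, faster, to smaller $k_\parallel$. This reverses the conclusion of Refs.~\cite{galtier,dg,as} on the direction of the cascade.

(ii) For $k_\perp\gg k_\parallel$, (\ref{kz}) is the only local stationary power law of total degree $-3$, the degree required by a $k^{-2}$ law.

(iii) Let $f>0$ be absolutely continuous on $[\delta,1]$ for every $\delta>0$, and continuously differentiable near $0$ with
\begin{equation}
wf'(w)/f(w)\to-b\quad(w\to0),\qquad b<1 .\label{reg}
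\end{equation}
Then the density $k^{-4}f(|\cos\theta|)$ is {\em not} a stationary solution of the full kinetic equation, even away from the slow plane.

Condition (\ref{reg}) admits every power $w^{-b}$ that gives finite energy in a spherical shell, with arbitrary logarithmic corrections. It covers the isotropic $k^{-2}$ spectrum, the proposal of Ref.~\cite{as}, and any regular continuation of (\ref{kz}) to all angles.

In Sec.~\ref{setup} we write the kinetic equation as an integral over triangle shapes. In Sec.~\ref{flux} we obtain the fluxes and the three results. Section~\ref{summ} discusses them. The longer calculations are in the Appendices.

\section{Weak turbulence in a rotating fluid}\label{setup}

Let $e({\bf k})$ be the energy density, shared equally by the two helicities $s=\pm1$. We take it to depend on $k$ and $w=|\cos\theta|$ only, so that $E(k_\perp,k_\parallel)=4\pi k_\perp e$. For a triad ${\bf k}_0+{\bf k}_1+{\bf k}_2=0$, put
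\[
\kappa_j=s_jk_j,\qquad \omega_j=2\Omega k_{jz}/\kappa_j,\qquad S=\kappa_0+\kappa_1+\kappa_2,\qquad
(d_0,d_1,d_2)=(\kappa_2-\kappa_1,\ \kappa_0-\kappa_2,\ \kappa_1-\kappa_0),
\]
and let $Q$ be four times the area of the triangle. With the helical coupling coefficients of Ref.~\cite{waleffe}, the kinetic equation~\cite{galtier,as} is
\begin{equation}
\dot e_0=\frac{\pi}{64}\sum_{s_0s_1s_2}\int\frac{Q^2S^2}{(k_0k_1k_2)^2}\,
d_0\,(d_0e_1e_2+d_1e_0e_2+d_2e_0e_1)\,
\delta\Big(\sum\omega_j\Big)\delta\Big(\sum{\bf k}_j\Big)d^3k_1d^3k_2 .\label{wke}
\end{equation}
We take this equation as given. All our statements concern it or its limit $k_\perp\gg k_\parallel$.

At resonance $\omega_j\propto d_j$~\cite{waleffe}. The wave of highest frequency, the parent, therefore has the middle value of $\kappa$. We give it the index $0$ and write
\[
\kappa_0=t\kappa_1+u\kappa_2,\qquad t+u=1,\qquad D=|\kappa_2-\kappa_1| .
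\]
If the parent has $w=x$, the two daughters have $w=tx$ and $w=ux$.

From now on the wavenumbers are $Kk_j$, where $K$ is the mean of the two larger ones. The dimensionless $k_j$ are $2\rho$, $1-v$ and $1+v$, in increasing order, with
\[
v=\rho\mu,\qquad 0<\mu<1,\qquad 0<\rho<R=\frac1{2+\mu}.
\]
Thus $v\le\min(\rho,1-2\rho)\le1/3$ and $Q=4\rho\sqrt{(1-\rho^2)(1-\mu^2)}$. Up to a reversal of all helicities there are two families of triads, each with a sign $\sigma=\pm1$:
\begin{equation}
\begin{array}{llll}
{\rm I}:&(\kappa_0,\kappa_1,\kappa_2)=(1-v,\ 2\sigma\rho,\ 1+v),\quad&D=h+v,\quad t=2v/D,\quad&S^2=4(1+\sigma\rho)^2,\\[3pt]
{\rm II}:&(\kappa_0,\kappa_1,\kappa_2)=(2\sigma\rho,\ v-1,\ 1+v),&D=2,\quad u=(1+\zeta)/2,&S^2=4\rho^2(1+\sigma\mu)^2 .
\end{array}\label{fam}
\end{equation}
Here $h=1-2\sigma\rho$ and $\zeta=2\sigma\rho-v$. For $\rho\to0$, the families are the analogues of induced diffusion and of parametric subharmonic instability in internal waves~\cite{mb}. The triads of a single helicity are those of family I with $\sigma=+1$.

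Appendix~\ref{appA} shows that for a test function $\phi(k,w)$,
\begin{equation}
\int\phi\,\dot e\,d^3k=\frac{\pi^2}{2\Omega}\int\frac{dK}{K}\int dm\int dx\;\Theta\;(t\phi_1+u\phi_2-\phi_0)\,T,\label{weak}
\end{equation}
where
\begin{equation}
T=K^8(k_0k_1k_2)^4(te_0e_2+ue_0e_1-e_1e_2),\qquad
dm=\frac{p\,S^2D}{\rho^2}\sqrt{1-\mu^2}\,d\rho\,d\mu,\qquad p=\frac{\sqrt{1-\rho^2}}{(1-v^2)^4}.\label{dm}
\end{equation}
The integral over $m$ includes the sum over both families and both signs. The factor $\Theta$ equals $(1-x^2/x_*^2)^{-1/2}$ for $0<x<x_*$ and vanishes otherwise, where $x_*\le1$ depends only on the shape and helicities of the triad.

The quantity $T$ is the net rate of decay of the parent, whose energy goes to the daughters in the proportions $t$ and $u$. We call a spectrum stationary if (\ref{weak}) converges absolutely and vanishes for all smooth $\phi$ with compact support in $k_z\ne0$. Nothing is required on the slow plane, which may act as a sink.

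\section{Flux analysis}\label{flux}

\subsection{Power laws: $k_\perp\gg k_\parallel$}

In the anisotropic limit $k=k_\perp$, $w=k_\parallel/k_\perp$, $\Theta=1$, and $x$ runs over $(0,\infty)$. Take $e=({\cal C}/4\pi)k^{-c}w^{-b}$. In the term of (\ref{weak}) containing $\phi_j$, use the wavenumber and frequency of wave $j$ as integration variables. This is the usual Zakharov transformation~\cite{zlf}, and it gives
\begin{align}
\dot E&=\frac{{\cal C}^2}{32\Omega}\,I(c,b)\,k_\perp^{6-2c+2b}k_\parallel^{-2b},\label{edot}\\
I(c,b)&=\int dm\,\frac{(k_0k_1k_2)^{4-c}}{(tu)^b}
\big(t^{2b}k_1^{2c-8}+u^{2b}k_2^{2c-8}-k_0^{2c-8}\big)
\big(t^{1+b}k_1^c+u^{1+b}k_2^c-k_0^c\big).\nonumber
\end{align}
This agrees with the collision integral of Ref.~\cite{dg}, including its prefactor. The locality window found there is $3<c<5$, $4<c+b<5$. Differentiation in $c$ or $b$ only adds logarithms and is allowed inside the window. The first bracket vanishes at $(c,b)=(4,\frac12)$, which is (\ref{kz}).

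The fluxes are defined by $\dot E=-\partial\Pi_\perp/\partial k_\perp-\partial\Pi_\parallel/\partial k_\parallel$. Expanding (\ref{edot}) about the KZ point gives the form (\ref{main}), with $J_\perp=\frac12\partial_cI$ and $J_\parallel=\frac12(\partial_c+\partial_b)I$. Define
\[
N_b=t^{1+b}k_1^4+u^{1+b}k_2^4-k_0^4,\qquad
\eta_b=\frac1{(tu)^b}\Big(t\int_t^1s^{2b-2}ds+u\int_u^1s^{2b-2}ds\Big),\qquad
J(b)=\int\eta_bN_b\,dm .
\]
Then
\begin{equation}
I(4,b)=(1-2b)J(b),\qquad J_\parallel=J_\perp-J(\tfrac12),\qquad
J_\perp=\int\Lambda\,\frac{N_{1/2}}{\sqrt{tu}}\,dm,\label{Js}
\end{equation}
where $\Lambda=t\ln k_1+u\ln k_2-\ln k_0$.

Since our conclusion is a sign, we check it without taking a limit. Let $\phi$ be the indicator of $k_\perp>k_*$. Then $\int(t\phi_1+u\phi_2-\phi_0)\,dK/K=\Lambda$, while on the KZ spectrum $T\,dx=({\cal C}/4\pi)^2N_{1/2}(tu)^{-1/2}dx/x$. Hence ${\cal C}^2J_\perp/32\Omega$ is the power delivered {\em to} the region $k_\perp>k_*$, per logarithmic interval of frequency. In the same way, $J(b)$ measures the power delivered to a cone $w<\epsilon$ around the slow plane, per logarithmic interval of $k$.

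\subsection{Flux towards the slow plane}\label{cone}

We show that
\begin{equation}
J(b)>6\qquad\text{for all }0<b<1.\label{Jpos}
\end{equation}
This interval is the whole locality window at $c=4$. By (\ref{Js}), the bound proves result (ii) and the inequality $J_\parallel<J_\perp-6$. Below we write
\[
L=\ln\frac1{2\rho},\qquad
B=\int_0^1\mu^{3/2}\sqrt{1-\mu^2}\,d\mu=\frac{\Gamma(5/4)\Gamma(3/2)}{2\Gamma(11/4)}=0.24971\ldots
\]

The weight $\eta_b$ is log-convex in $b$, with $\eta_0=1$ and $\eta_1=2$. Jensen's inequality for the measure $ds/s$ gives a lower bound, so that
\begin{equation}
\sqrt t\,\ln\frac1t\ \le\ \sqrt t\int_t^1\Big(\frac s{\sqrt t}\Big)^{2b-1}\frac{ds}s\ \le\ \eta_b\ \le\ 2 .\label{eta}
\end{equation}
Also $N_b\ge N_1$. Squaring the identity $tk_1^2+uk_2^2=k_0^2+tuD^2$ gives
\begin{equation}
N_1\ge2tu\,(D^2k_0^2-k_1^2k_2^2).\label{N1}
\end{equation}

{\em Triads of mixed helicity.} One daughter shares the helicity of the parent and the other does not. If the former is wave $2$, then $k_0\le uk_2$, and so
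\begin{equation}
N_1\ge k_0^2(k_2^2-k_0^2)\ge0 .\label{het}
\end{equation}
The other case is symmetric. All these triads therefore contribute nonnegatively to $J(b)$, and we keep only family I with $\sigma=-1$ and $\rho<1/4$. There $N_1\ge4v(1-v)^2$, $\eta_b\ge L\sqrt{2v/D}$, $p\sqrt D\ge1$ and $(1-\rho)^2(1-v)^2\ge1-4\rho$. The contribution is at least
\[
16\sqrt2\,B\int_0^{1/4}\rho^{-1/2}(1-4\rho)L\,d\rho=16\sqrt2\,B\Big(\frac23\ln2+\frac{16}9\Big)>12.6 .
\]

{\em Triads of one helicity.} Here
\[
k_1^2k_2^2-D^2k_0^2=(4\rho-1+v^2)(1-v^2+4\rho v).
\]
The second factor is at most $1+2v-3v^2\le4/3$. The first is at most $4\rho-8/9\le12\rho^3$. By (\ref{eta}) and (\ref{N1}), $\eta_bN_b$ can be negative only for $\rho>2/9$, and $\eta_bN_b\ge-64tu\rho^3$. Moreover $dm\le9(9/8)^4D\rho^{-3}d\rho\,dv$ and $\int_0^hDtu\,dv=(3-4\ln2)h^2$. The negative part is thus at most
\[
576\,(9/8)^4(3-4\ln2)\int_{2/9}^{1/2}(1-2\rho)^2d\rho<6.1 .
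\]
Together the two estimates prove (\ref{Jpos}).

\subsection{Flux in the perpendicular direction}

The two families compete in $J_\perp$. In family II the longest wave decays into two shorter ones, so the transfer is forward. In family I at small $\rho$, a short wave moves to a slightly larger wavenumber and a slightly lower frequency, and gives the energy difference to a long wave. The net transfer is then backward for {\em both} helicities of the long wave. Appendix~\ref{appB} proves the following upper bounds on the contributions to $J_\perp$:
\begin{center}
\begin{tabular}{lr}
\hline
family I, $\rho<1/8$, both signs&$-23.00$\\
family I, $\rho>1/8$, $\sigma=+1$&$0.64$\\
family I, $\rho>1/8$, $\sigma=-1$&$5.16$\\
family II, both signs&$16.12$\\
\hline
\end{tabular}
\end{center}
Their sum is $-1.08$, which completes result (i). No real amplitude ${\cal C}$ corresponds to a forward flux, so the Kolmogorov constant of a direct cascade does not exist. Instead,
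\begin{equation}
E=\Big(\frac{32\,\Omega P}{|J_\parallel|}\Big)^{1/2}k_\perp^{-5/2}k_\parallel^{-1/2},
\end{equation}
where $P=-k_\perp\Pi_\parallel>0$ is the power carried towards the slow plane per logarithmic interval of $k_\perp$.

We start from the same collision integral as Ref.~\cite{dg}, so the disagreement needs an explanation. Two steps in the arXiv version of that paper differ from ours. First, in its notation, the limit $(1-\tilde p_\perp^{\,a})/a\to-\ln\tilde p_\perp$ enters the flux without the minus sign. Second, the integrand prepared for numerical evaluation contains $|\tilde p_\parallel|$ where the collision integral has $\tilde p_\parallel$. The second replacement reverses the sign of some terms and not of others, so the resulting integral is a different quantity from $J_\perp$. The argument for a forward flux in Ref.~\cite{as} uses continuity from very steep spectra, which lie outside the locality window.

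\subsection{Arbitrary directions}\label{all}

We now keep $\Theta$ and consider $e=k^{-c}f(w)$. Since $T\propto K^{8-2c}$, a nonzero flux through spheres is independent of scale only if $c=4$, that is, $E(k)\sim k^{-2}$.

Let $c=4$. Fix a smooth nonincreasing $\psi$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. In (\ref{weak}) take $\phi=\chi(k)[1-\psi(w/\epsilon)]$, with $\chi$ smooth, compactly supported and $\int\chi\,dk/k=1$. The integral over $K$ is then immediate, and stationarity requires
\begin{equation}
F(\epsilon)\equiv\int dm\int dx\,\Theta\,XT=0,\qquad
X=t\psi(tx/\epsilon)+u\psi(ux/\epsilon)-\psi(x/\epsilon).\label{F}
\end{equation}
This says that the waves outside a thin cone cannot lose energy to it. Their radial flux is the same at every $k$, so nothing would replace the loss.

Appendix~\ref{appC} shows that under (\ref{reg}), $F(\epsilon)>0$ for all small $\epsilon$. For $0<b<1$, triads near the slow plane dominate, and
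\begin{equation}
\frac{F(\epsilon)}{\epsilon f(\epsilon)^2}\to J(b)\int_0^\infty|\psi'(s)|\,s^{1-2b}ds>0.\label{Flim}
\end{equation}
For $b\le0$, the cone is fed by short waves from outside it. This proves result (iii).

The law $k_\perp^{-1}k_\parallel^{-2}$ proposed in Ref.~\cite{bb} for $k_\perp\ll k_\parallel$ is too singular on the axis to belong to the class in (iii). It fails for a simpler reason. The integral $\int E\,dk_\perp$ diverges at $k_\perp=0$, so every spherical shell would hold infinite energy.

\section{Summary and outlook}\label{summ}

We have shown that the KZ spectrum of inertial waves carries energy towards larger scales and towards the slow plane. It is an exact solution of the anisotropic equation because that equation allows energy to arrive from $k_\parallel/k_\perp=\infty$. The full equation has no such source, and has no stationary $k^{-2}$ spectrum in the class (\ref{reg}). The results also bear on the question of two-dimensionalisation raised in Ref.~\cite{bb}. On the KZ spectrum, the drift anticipated by Waleffe~\cite{waleffe} is an exact consequence of the kinetic equation, and its flux does not weaken as the slow plane is approached.

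The backward transfer converges slowly. By (\ref{JI}) below, the triads with $2\rho<r$ contribute
\[
-80B\sqrt r\,\big[1+\ln(1/r)\big]+O\big(r\ln(1/r)\big)
\]
to $J_\perp$. At $r=10^{-2}$ the leading term is still about $-11$, more than two thirds of our bound on all of family II. A flow with one or two decades of scales lacks these triads. This suggests, but does not prove, that a forward flux observed in such a flow~\cite{monsalve,lereun,yokoyama} is an effect of the limited range. It could be tested by measuring the flux separately for different aspect ratios of the triads.

We have not determined the steady state that a localised force produces. Result (iii) does not cover helical spectra, or angular profiles that violate its regularity assumptions. The kinetic equation also fails very near the slow plane, where the nonlinear rate reaches the wave frequency. The fate of the energy arriving there lies outside the present theory.

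\appendix

\section{Reduction of the collision integral}\label{appA}

Multiply (\ref{wke}) by $\phi_0$, integrate and symmetrise. This replaces $d_0\phi_0$ by $\frac13\sum d_j\phi_j$. In this paragraph and the next, the $k_j$ are dimensional. The measure $\delta(\sum{\bf k}_j)\prod d^3k_j$ equals $8\pi^2k_0k_1k_2\,dk_0dk_1dk_2$ times an average over the direction of $\hat z$ relative to the triangle. If ${\bf n}$ is the projection of $\hat z$ on the plane of the triangle, the average has density $d^2n/(2\pi\sqrt{1-n^2})$ on the unit disc.

Put $y_j={\bf n}\cdot{\bf k}_j/\kappa_j=\omega_j/2\Omega$. Then $d^2n=(2k_1k_2/Q)\,dy_1dy_2$ and $\sum\kappa_jy_j=0$. Resonance means ${\bf n}\cdot{\bf V}=0$, with ${\bf V}=\sum{\bf k}_j/\kappa_j$. On this line $y_j=\lambda d_j$, and
\[
d^2n\,\delta({\bf n}\cdot{\bf V})=\frac{dn}{|{\bf V}|}=\frac{2k_0k_1k_2}{Q}\,d\lambda .
\]
The resulting weight is $(\pi^2/48\Omega)\,QS^2(1-n^2)^{-1/2}dk_0dk_1dk_2\,d\lambda$. Ordering the wavenumbers, fixing one helicity and taking $\lambda>0$ give a factor $6\cdot2\cdot2$.

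Now set $x=\lambda D$ and pass to the variables $(K,\rho,v)$, whose Jacobian is $4K^2$. This yields (\ref{weak}) and (\ref{dm}), with $n=x/x_*$ and
\[
x_*=\frac{DQ}{2k_0k_1k_2|{\bf V}|},\qquad |{\bf V}|^2=1-\frac{Q^2}{S\kappa_0\kappa_1\kappa_2}.
\]
The last identity follows from the law of cosines and Heron's formula. In family I it gives
\begin{equation}
x_*^2=\frac{D^2(1-\rho^2)(1-\mu^2)}{(1-v^2)\,[1-v^2-4\sigma\rho(1-\sigma\rho)(1-\mu^2)]}=1-\mu^2+O(\rho).\label{xstar}
\end{equation}
The error is also $O(\rho)$ after two derivatives in $\mu$.

\section{Bounds on the perpendicular flux}\label{appB}

Write $N=N_{1/2}$. By (\ref{fam}) and (\ref{Js}), family I contributes
\begin{equation}
-8\sqrt2\sum_\sigma\int\rho^{-1/2}\mu^{3/2}\sqrt{1-\mu^2}\;G_\sigma\,\ell\;d\rho\,d\mu,\qquad G_\sigma=p(1+\sigma\rho)^2g,\label{JI}
\end{equation}
where
\begin{align*}
\ell&=-\frac{D\Lambda}{2v}=L+\frac12\ln(1-v^2)-h\,\frac{{\rm artanh}\,v}{v},\\
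g&=\frac{N}{\sqrt{2vtu}}=\frac{(h-v)^{3/2}(1+v)^4-(h+v)^{3/2}(1-v)^4+(2v)^{3/2}(2\rho)^4}{2v\sqrt{h^2-v^2}} .
\end{align*}
As $\rho\to0$, $G_\sigma\to5/2$ and $\ell-L\to-1$. Expanding in $v$, with $h\le2$ and $v\le1/3$, gives
\begin{equation}
L-h-\tfrac43v^2\le\ell\le L-h.\label{ell}
\end{equation}

\subsection{Family I, $\rho<1/8$}

Drop the last term in the numerator of $g$. Use
\[
(h+v)^{3/2}+(h-v)^{3/2}\ge2h^{3/2},\qquad (h+v)^{3/2}-(h-v)^{3/2}\le3v\sqrt h .
\]
Whenever the right side is nonnegative, this gives
\[
\sqrt h\,g\ge4h-\tfrac32-v^2\big(9-4h+\tfrac32v^2\big).
\]
For $\sigma=+1$ and $\rho\le1/4$, the right side is at least $\frac52-8\rho-8\rho^2\ge\frac52(1-4\rho)$. Also $p\ge(1+\rho)\sqrt h$, so $G_+\ge\frac52(1-4\rho)(1+3\rho)$.

For $\sigma=-1$ and $\rho\le1/8$, the right side is at least $\frac52+8\rho-5\rho^2\ge(1+\rho)(\frac52+4\rho)$. Also $\sqrt h\le1+\rho$ and $p(1-\rho)^2\ge1-2\rho$, so $G_-\ge\frac52-\rho-8\rho^2$.

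For $\rho<1/8$ we thus have $G_\pm\ge\frac52(1-\rho-12\rho^2)>0$, and the lower bound in (\ref{ell}) is positive for both signs. Summing over $\sigma$ and putting $\rho=s/8$, the contribution is at most
\[
-20B\int_0^1s^{-1/2}\Big[\Big(1-\frac s8-\frac{3s^2}{16}\Big)\Big(\ln\frac4s-1\Big)-\frac{s^2}{48}\Big]ds=-20B\times4.617\ldots<-23 .
\]

\subsection{Family I, $\rho>1/8$, $\sigma=+1$}

Here $\ell\ge0$ by concavity of the logarithm. We have just seen that $g\ge0$ for $\rho\le1/4$, so that range can be dropped.

For $\rho>1/4$, (\ref{N1}) gives $-g\le2k_1^2k_2^2/\sqrt h$. Since $k_1k_2\le1-v^2$, we have $pk_1^2k_2^2\le81/64$. Further, $\ell\le-\ln(1-h)-h\le0.78h^2$ and $\rho^{-1/2}(1+\rho)^2\le3.2$. The contribution is at most
\[
8\sqrt2\,B\times3.2\times\frac{81}{32}\times0.78\int_{1/4}^{1/2}(1-2\rho)^{3/2}d\rho<0.64 .
\]

\subsection{Family I, $\rho>1/8$, $\sigma=-1$}

Here $g\ge0$ by (\ref{het}). We have $t\le1/3$, $D\le2$ and $k_1\le k_0$. Since
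\[
(1-t^{3/2})/\sqrt u\ge(1-t^{3/2})(1+t/2)\ge1-t/5,
\]
it follows that $N/\sqrt u\le k_2^4-k_0^4-t(k_2^4-k_0^4/5)$. Using $k_2^4-k_0^4/5\ge\frac45(1+6v+6v^2)$, we obtain
\[
g\le\sqrt D\,(3.6-2.4v+1.6v^2)\le3.6\sqrt D\,(1-v^2).
\]
With $v\le\rho$, and $1+3\rho\le(1+\rho)^3(1-\rho^2)$ for $\rho\le1/2$, this gives
\[
G_-\le\frac{3.6\sqrt{1+3\rho}}{(1+\rho)^2\sqrt{1-\rho^2}}\le\frac{3.6}{\sqrt{1+\rho}}<3.4 .
\]

Next, $-\ell\le\frac32\ln8\rho$. By (\ref{ell}) it suffices that
\[
1-\ln4+2\rho+\tfrac43\min(\rho,1-2\rho)^2\le\tfrac12\ln8\rho .
\]
This holds at $\rho=\frac18,\frac13,\frac12$. Between these points the left side is convex and the right side concave.

Finally, $\int_{1/8}^R\rho^{-1/2}\ln8\rho\,d\rho\le0.238+1.961(R-\frac13)$, and $\sqrt\mu\,(R-\frac13)\le(1-\mu)/9$. The contribution is at most
\[
8\sqrt2\times5.1\Big[0.238B+\frac{1.961}9\Big(\frac13-\frac\pi{16}\Big)\Big]<5.16 .
\]

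\subsection{Family II}

This family contributes $8\sum_\sigma\int(1+\sigma\mu)^2\sqrt{1-\mu^2}\;p\gamma\Lambda\;d\rho\,d\mu$, where $\gamma=2N/q$ and $q=2\sqrt{tu}=\sqrt{1-\zeta^2}$. With $P_\pm=u^{3/2}\pm t^{3/2}$,
\[
N=P_+(1+6v^2+v^4)+4P_-(v+v^3)-(\zeta+v)^4 .
\]
The identities $P_+=(1-q/2)\sqrt{1+q}$ and $P_-=\zeta(1+q/2)/\sqrt{1+q}$ give
\[
P_+\le1-q^2/4,\qquad 1\le P_-/\zeta\le1+q^2/8 .
\]
Collecting powers of $v$, we find $\gamma\le q\Gamma_\sigma$, with
\begin{align*}
\Gamma_+&=\tfrac32+2\zeta^2+9\zeta v+9v^2+\zeta v^3\le\tfrac32+8\rho^2+10\rho v+\tfrac{17}8v^2\le3.75,\\
\Gamma_-&=\tfrac32+2\zeta^2+8\zeta v+9v^2=\tfrac32+8\rho^2-8\rho v+3v^2\le3.5 .
\end{align*}
Here we used $\zeta v\le1/8$ and $2\rho\le1-v$. Since $\rho\ge v$ and $|\zeta|\ge v$, we have $pq\le(1-v^2)^{-3}\le1+4v^2$. Put $s=\rho/R$. Then
\begin{align*}
p\gamma&\le\tfrac32+\rho^2(8+10\mu+18\mu^2)\le\tfrac32+2(1+\mu)s^2&&(\sigma=+1),\\
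p\gamma&\le\tfrac32+\rho^2(8+9\mu^2)\le\tfrac32+2s^2&&(\sigma=-1).
\end{align*}

Concavity of the logarithm gives $0\le\Lambda\le L+\zeta v$. Also $L\le\ln(1/s)+\mu/2$. The term $\zeta v$ is at most $s^2/8$ for $\sigma=+1$ and is negative for $\sigma=-1$. Integrating over $s$,
\begin{align*}
\int_0^Rp\gamma\Lambda\,d\rho&\le\frac34+\frac{(1+\mu)(2+3\mu)}{9(2+\mu)}+\frac{9+4\mu}{80(2+\mu)}\le0.918+0.257\mu&&(\sigma=+1),\\
\int_0^Rp\gamma\Lambda\,d\rho&\le\frac34+\frac{2+3\mu}{9(2+\mu)}\le0.862+0.112\mu&&(\sigma=-1).
\end{align*}
The first linear bound follows from convexity in $\mu$, and the second from $2+3\mu\le(1+\mu)(2+\mu)$. The moments $\int_0^1\mu^j\sqrt{1-\mu^2}\,d\mu$ for $j=0,1,2,3$ are $\frac\pi4,\frac13,\frac\pi{16},\frac2{15}$. The two signs therefore contribute at most $13.88$ and $2.24$.

\section{Flux into a thin cone}\label{appC}

We prove that $F(\epsilon)>0$ for small $\epsilon$. The symbols $\lesssim$ and $\gtrsim$ hide constants independent of $\epsilon$ and of the triad.

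Label the daughters so that $t\le1/2$. Let ${\cal A}$ be the part of family I with $\rho<\rho_1$, for a small fixed $\rho_1$. On ${\cal A}$, for each $\sigma$,
\[
dm=4[1+O(\rho)]\,\rho^{-2}\sqrt{1-\mu^2}\,d\rho\,d\mu,\qquad t=2\rho\mu\,[1+O(\rho)] .
\]
The complement of ${\cal A}$ has finite measure. Hence $\int t^a\,dm<\infty$ for $a>1$.

The factor $X$ in (\ref{F}) obeys $0\le X\lesssim t$ and vanishes unless $\epsilon/2<x<\epsilon/t$. It equals $t\psi(tx/\epsilon)$ for $x\ge2\epsilon$. The decay rate is
\begin{equation}
T=tk_1^4f(x)f(ux)+f(tx)\,\Delta[f],\qquad\Delta[f]=uk_2^4f(x)-k_0^4f(ux).\label{T}
\end{equation}
Since $|k_0-k_2|\le2t$, we have $|\Delta[f]|\lesssim t|f(x)|+|f(x)-f(ux)|$. For every triad,
\begin{equation}
\int\Theta\,dx\le\frac\pi2,\qquad\int_Y^{2Y}\Theta\,dx\lesssim Y.\label{theta}
\end{equation}
By the second bound, $\Theta$ can be dropped in upper estimates of integrals of functions that vary by a bounded factor on dyadic intervals.

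Fix a small $\alpha>0$, and then a small $\delta$ such that $|xf'/f+b|\le\alpha$ on $(0,\delta]$. There $x^{b+\alpha}f$ is nondecreasing, $x^{b-\alpha}f$ is nonincreasing, and $|\Delta[f]|\lesssim tf(x)$. Split $F=F_<+F_>$ at $x=\delta$.

\subsection{The range $x>\delta$}

The first term of (\ref{T}) gives a nonnegative contribution of order $\int_{t<\epsilon/\delta}t^2dm=O(\epsilon)$. The second gives $\epsilon f(\epsilon){\cal L}_\epsilon[f]$, where
\[
{\cal L}_\epsilon[\varphi]=\int dm\int_\delta^1dx\;\Theta\,\psi(tx/\epsilon)\,\frac{tf(tx)}{\epsilon f(\epsilon)}\,\Delta[\varphi].
\]
We first bound this functional by $\|\varphi\|=\sup|\varphi|+\int|\varphi'|$, with both terms taken on $[\delta/2,1]$.

Put $a=1-b-\alpha>0$. On the support of the integrand, $t<\epsilon/\delta$ and $tf(tx)/\epsilon f(\epsilon)\lesssim(tx/\epsilon)^a\le1$. The complement of ${\cal A}$ thus contributes $o(1)\|\varphi\|$.

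On ${\cal A}$ we have $t\le\tau$, where $\tau$ is a constant multiple of $\min(\rho,\epsilon)$. Hence
\[
|\Delta[\varphi]|\lesssim\tau\sup|\varphi|+\int_{\max(x-\tau,\,\delta/2)}^x|\varphi'| ,
\]
and the right side does not depend on $\mu$. By (\ref{xstar}), $\partial_\mu^2x_*^2\le-1$. On the interval $(\mu_1,\mu_2)$ where $x_*>x$, it follows that $x_*^2-x^2\ge\frac12(\mu-\mu_1)(\mu_2-\mu)$. Therefore $\int\Theta\,d\mu\le\sqrt2\,\pi$. Integrating over $\mu$ and then over $x$, we bound the contribution of ${\cal A}$ by a constant times
\[
\|\varphi\|\int_0^\infty\rho^{-2}\min(1,\rho/\epsilon)^a\min(\rho,\epsilon)\,d\rho\lesssim\|\varphi\| .
\]

Now let $\varphi$ be continuously differentiable and put $\rho=\epsilon r$. As $\epsilon\to0$, $\Delta[\varphi]/t\to3\varphi+x\varphi'$ and $f(tx)/f(\epsilon)\to(2r\mu x)^{-b}$. After integration over $x$, the integrand is dominated by a multiple of $r^{-2}\min(1,r)^{1+a}$. With $\Psi=\int\psi(s)s^{-b}ds$, the limit is
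\[
16\Psi\int_\delta^1M(x)\,(3\varphi+x\varphi')\,\frac{dx}x,\qquad
M(x)=\int_0^{\sqrt{1-x^2}}\frac{\mu(1-\mu^2)\,d\mu}{\sqrt{1-x^2-\mu^2}}=\frac{1+2x^2}3\sqrt{1-x^2}.
\]
The uniform bound extends this limit by density to absolutely continuous $\varphi$. Since $3M-xM'=(1-x^2)^{-1/2}$, integration by parts gives
\begin{equation}
{\cal L}_\epsilon[f]\to16\Psi\Big[\int_\delta^1\frac{f(x)\,dx}{x\sqrt{1-x^2}}-M(\delta)f(\delta)\Big].\label{far}
\end{equation}

\subsection{The case $0<b<1$}

Take $\alpha<\min(b,1-b)$ and put $x=\epsilon y$. For $x<\delta$,
\[
|XT|/f(\epsilon)^2\lesssim t^{2-b-\alpha}y^{-2b},\qquad 1/2<y<1/t .
\]
By (\ref{theta}), the integral over $y$ is $\lesssim(t^{2-b-\alpha}+t^{1+b-\alpha})\ln(1/t)$, which is integrable in $m$. For a fixed triad, $\Theta\to1$ and $T/f(\epsilon)^2\to y^{-2b}(tu)^{-b}N_b$, uniformly on the support of $X$.

Write $\psi$ as a superposition of indicators of intervals $[0,s]$. This gives
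\[
\int Xy^{-2b}dy=(tu)^b\eta_b\int|\psi'(s)|\,s^{1-2b}ds .
\]
Dominated convergence proves (\ref{Flim}) for $F_<$. The remainder $F_>=O(\epsilon f(\epsilon))$ is negligible, because $f(\epsilon)\to\infty$.

\subsection{The case $b\le0$}

For every fixed $\beta>1$, (\ref{reg}) implies
\begin{equation}
\lim_{\epsilon\to0}\frac1{f(\epsilon)}\int_\epsilon^{\beta\epsilon}f(x)\,\frac{dx}x=\int_1^\beta s^{-b-1}ds\ge\ln\beta .\label{kar}
\end{equation}
Hence the bracket in (\ref{far}) is positive if $\delta$ is small, and then $F_>>0$ for small $\epsilon$.

In $F_<$ we discard the nonnegative first term of (\ref{T}). The range $x<\beta\epsilon$ contributes $O(\epsilon f(\epsilon)^2)$ at fixed $\beta$, since $f(tx)\lesssim t^{-\alpha}f(\epsilon)$ on the support of $X$. It remains to treat $\beta\epsilon<x<\delta$. Put
\[
W=\epsilon f(\epsilon)\int_{\beta\epsilon}^\delta f(x)\,\frac{dx}x .
\]

On ${\cal A}$, the bound $f(ux)\le u^{-\alpha}f(x)$ gives $\Delta[f]\ge tf(x)[3-\alpha+O(\rho)]\ge tf(x)$. We may therefore keep only the triads with $\frac14<\mu<\frac12$ and $\epsilon/(16x)<\rho<\epsilon/(8x)$, which lie in ${\cal A}$ when $\beta$ is large. They have measure $\gtrsim x/\epsilon$. On them $\Theta\ge1$, $X=t\gtrsim\epsilon/x$ and $f(tx)\gtrsim f(\epsilon)$. They contribute $\gtrsim W$, with a constant independent of $\beta$.

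Outside ${\cal A}$ the measure is finite, and $t^2f(tx)\le(\epsilon/x)^2f(\epsilon)$ on the support of $X$. By (\ref{theta}), these triads contribute $\lesssim W/\beta$ in absolute value.

Fix $\beta$ large. The range $\beta\epsilon<x<\delta$ then contributes $\gtrsim W$, and $W/\epsilon f(\epsilon)^2\to\infty$ by (\ref{kar}). Thus $F_<>0$ for small $\epsilon$, which completes the proof.

\end{document}
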